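\documentclass[aps,pra,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\bar n}
\newcommand{\nub}{\bar\nu}

\begin{document}

\title{Capillary threshold for Rayleigh-Taylor overturn of binary condensates in cigar shaped traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that interface tension prevents the Rayleigh-Taylor overturn of a binary condensate in a cigar shaped trap up to an explicit threshold. In the joint Thomas-Fermi and elongated limit, we prove from the three dimensional time dependent Gross-Pitaevskii equations that a stack of domains stays at rest for any fixed number of buoyancy times if $|U_{11}/U_{22}-1|<12s\hbar\omega/\mu_{\rm loc}$ at each interface. Here $s$ is the reduced tension, $\omega$ the radial trap frequency and $\mu_{\rm loc}$ the local chemical potential. This includes the inverted state produced by a Feshbach quench. The constant 12 is optimal among motions which conserve atoms and do not gain energy. Above the threshold such motions can advance at an initial speed proportional to the square root of the excess, and no faster.
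\end{abstract}

\maketitle

{\em Introduction}.---A dense fluid resting on a dilute one tends to overturn. This is the Rayleigh-Taylor instability (RTI), and phase separated two species Bose-Einstein condensates (TBECs) offer a clean setting for it. Gautam and Angom \cite{GA} proposed to start from a cigar shaped TBEC with species 1 sandwiched by species 2, and then raise the scattering length $a_{11}$. Their condition for RTI is that the core be the less dense fluid at the interface. With pressure balance, $U_{11}n_1^2=U_{22}n_2^2$, it reads $U_{11}>U_{22}$. Other works have treated flat interfaces driven by a field gradient \cite{Sasaki,Kobyakov} and closed interfaces in traps \cite{Svidzinsky,Kadokura,Roy}, through linear analysis, trial functions and simulation. The instability has since been observed in a planar geometry \cite{Geng}.

The role of interface tension in the stationary states is also well studied \cite{VS,GA2,GR}. The closest rigorous work is that of Goldman and Merlet \cite{GM}. They identified the regime in which tension competes with the difference $U_{11}-U_{22}$, and derived the limiting energy in two dimensions. They described its minimizers for small and for large differences. We use their scaling, but our subject is the nonlinear evolution after the quench.

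We find that the condition $U_{11}>U_{22}$ is not sufficient for overturn. In a cigar the controlling quantity is the \emph{radial} Bond number
\begin{equation}
 b=\left|\frac{U_{11}}{U_{22}}-1\right|\frac{\mu_{\rm loc}}{12\,s\,\hbar\omega},
 \label{eq.phys}
\end{equation}
where $\mu_{\rm loc}$ is the chemical potential minus the trap potential on the axis. For $b<1$ at the interfaces, no overturn occurs. The proof assumes no symmetry of the solution, interface shape or absence of vortices. Its static part follows the flux criterion of Concus and Finn \cite{CF}, known also for liquid plugs in tubes under transverse gravity \cite{MCF}. Conservation laws have been used to bound classical RTI mixing in Ref.~\cite{KMW}. Here they exclude it altogether.

\medskip
{\em Stationary domains in a cigar shaped trap}.---Both species move in the potential $m_2\omega^2(\rho^2+\lambda^2z^2)/2$ and interact with strengths $U_{ij}$. Let $\mu$ and $R$ be the Thomas-Fermi (TF) chemical potential and radius of a cloud containing all the atoms, with coupling $U_{22}$. We measure $\rho$ in units of $R$, $z$ in $R/\lambda$ and densities in $\mu/U_{22}$, and put
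\begin{equation}
 \eps=\frac{\hbar\omega}{2\mu},\qquad \kappa_j=\frac{m_2}{m_j},\qquad
 K=\frac{U_{12}}{U_{22}}>1,\qquad \frac{U_{11}}{U_{22}}=1+\eps\beta .
\end{equation}
Species 1 may feel an extra axial potential $\eps\mu\,u(z)$, with $u$ bounded and Lipschitz. This covers a field gradient or a small mismatch of axial frequencies. Throughout, $\eps,\lambda\to0$ \emph{at any relative rate}, with all other parameters fixed. The symbol $o(1)$ refers to this limit, and $C,c$ are positive constants independent of $\eps$ and $\lambda$.

Write $x=(x_\perp,z)$, $\nabla_\lambda=(\nabla_\perp,\lambda\partial_z)$, $n_j=|\psi_j|^2$ and $n=n_1+n_2$. The TF density $\nb=(1-|x|^2)_+$ fills the unit ball $B$. The scaled atom numbers $N_j=\int n_j>0$ add up to $\int\nb$. The cross section at $z$ is a disc of squared radius $q=1-z^2$, on which $\nb=q-\rho^2$. It carries the line density $\nub=\pi q^2/2$, and we set $\nub=0$ for $|z|>1$. After completing a square, the Gross-Pitaevskii (GP) energy is a constant plus $\eps H$, where
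\begin{align}
 H&=G+\int\Big(\frac\beta2n_1^2+un_1\Big),\\
 G&=\int\Big\{\eps\sum_j\kappa_j|\nabla_\lambda\psi_j|^2
 +\frac1\eps\Big[\frac12(n-\nb)^2+(K-1)n_1n_2+(|x|^2-1)_+\,n\Big]\Big\}.
\end{align}
Since $|H-G|\le C(1+\eps G)$, an upper bound on $H$ gives one on $G$. The kinetic energy of flow, which is part of $G$, is
\begin{equation}
 T=\eps\sum_j\kappa_j\int\big(|\nabla_\lambda\psi_j|^2-|\nabla_\lambda|\psi_j||^2\big).
\end{equation}

For $v=(v_1,v_2)$ let $|v|_\kappa^2=\sum_j\kappa_jv_j^2$ and $W(v)=\frac12(v_1^2+v_2^2-1)^2+(K-1)v_1^2v_2^2$. The reduced tension is
\begin{equation}
 s=\inf\int_{-\infty}^\infty\big(|v'|_\kappa^2+W(v)\big)\,dy ,
\end{equation}
taken over profiles joining $(0,1)$ to $(1,0)$. It equals the distance between these points in the metric $2\sqrt W|dv|_\kappa$ \cite{Baldo}. For equal masses, $s\simeq\sqrt{K-1}$ near $K=1$ and $s=2\sqrt2/3$ at $K=3$ \cite{VS,Indekeu}.

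If species 1 occupies a set $E\subset B$ with sections $E_z$, we assign it the energy
\begin{equation}
 F[E]=s\int P_z\,dz+\int_E\Big(\frac\beta2\nb^2+u\nb\Big),\qquad
 P_z=\int_{\partial E_z}\nb^{3/2}.
\end{equation}
Here $\partial E_z$ is the reduced boundary inside the open disc. Interfaces normal to the axis cost only $O(\lambda)$ and do not appear. The next two lemmas adapt the standard sharp interface arguments \cite{Baldo,GR,GM} so that they hold uniformly in $\lambda$.

\medskip
{\bf Lemma 1.} {\em For every state with $G\le C$ there is a set $E$ such that $n_1-\nb1_E$ and $n_2-\nb1_{B\setminus E}$ are $o(1)$ in $L^1$ and $L^2$, and
\begin{equation}
 H\ge F[E]+T-o(1).\label{eq.lower}
\end{equation}
The errors are uniform over such states.}

{\em Proof.} Put $\eta=\eps^{1/4}$, $\Omega=\{\nb>\eta\}$, $f=(|\psi_1|,|\psi_2|)$ and $v=f/\sqrt{\nb}$. Let $\Theta(v)$ be the distance from $(0,1)$ in the above metric, divided by $s$ and truncated at 1. In the positive quadrant $W$ has two nondegenerate zeros and grows as $|v|^4$. Hence
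\begin{equation}
 |\Theta-v_1^2|+|1-\Theta-v_2^2|+\Theta(1-\Theta)\le C\sqrt W .\label{eq.theta}
\end{equation}
On $\Omega$ we have $\nb^2W=\frac12(n-\nb)^2+(K-1)n_1n_2$, so $\|\nb\sqrt W\|_{L^2(\Omega)}\le C\sqrt\eps$. Using $\sqrt{\nb}\,\nabla v=\nabla f-v\nabla\sqrt{\nb}$,
\[
 s\nb^{3/2}|\nabla_\perp\Theta(v)|\le2\nb^{3/2}\sqrt W|\nabla_\perp v|_\kappa
 \le\eps|\nabla_\perp f|_\kappa^2+\frac{\nb^2W}{\eps}+\frac C\eta\,\nb\sqrt W\sqrt n .
\]
The integral of the right side over $\Omega$ is at most $G-T+C\eta$.

Apply the coarea formula in each section. There is a level $\theta\in(\eta,1-\eta)$ for which $E=\Omega\cap\{\Theta>\theta\}$ satisfies
\[
 s\int P_z\,dz\le\frac{G-T+C\eta}{1-2\eta}+C\eta^{3/2},
\]
where the last term accounts for $\partial\Omega$.

On $\Omega$ we have $|1_E-\Theta|\le\Theta(1-\Theta)/\eta$. By Eq.~(\ref{eq.theta}) the density errors there are $O(\sqrt\eps/\eta)$ in $L^2$. In $B\setminus\Omega$ we use $n_j\le\eta+|n-\nb|$. Outside $B$, the $L^2$ norm of $n$ is $O(\sqrt\eps)$, and so is its mass $\int_B(\nb-n)$. This proves the density estimates. They give the convergence of the terms in $H-G$, and hence Eq.~(\ref{eq.lower}). \hfill$\square$

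\medskip
A \emph{stack} is a set $E_0$ in which the species alternate across finitely many planes $z=z_i\in(-1,1)$. In a \emph{stepped stack} one of the planes is replaced by a short coaxial segment, where one species fills a cylinder and the other surrounds it.

\medskip
{\bf Lemma 2.} {\em Let $E$ be a stack or a stepped stack with $\int_E\nb=N_1$. There are nonnegative $\psi_j$ with the given atom numbers such that $n_1\to\nb1_E$ in $L^1$ and $H\le F[E]+o(1)$, uniformly in the length of the segment.}

{\em Proof.} Fix $\eta>0$ and a profile $v(y)$, constant for large $|y|$, with energy at most $s+\eta$. Let $h$ be the signed distance to the interface in the coordinates $(x_\perp,z/\lambda)$, positive in $E$. Take
\[
 \psi=A\,v\big(h\sqrt{\nb+\eta}/\eps\big),\qquad A=\min(\sqrt{\nb},\nb/\sqrt\eps).
\]
Then $\eps\int|\nabla A|^2=O(\eps|\ln\eps|)$ and $\int(A^2-\nb)^2=O(\eps^3)$.

In the transition layers the energy density is $O(1/\eps)$. The layers along flat faces have volume $O(\eps\lambda)$ and contribute $O(\lambda)$. Integration in the normal direction shows that the cylinder contributes at most $(s+\eta)\int(\nb+\eta)^{3/2}+o(1)$, the integral being over its surface. Constant factors $1+O(\eps)$ restore the atom numbers at a cost $o(1)$. Finally let $\eta\to0$ slowly. \hfill$\square$

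\medskip
The threshold comes from a single cross section. In scaled form Eq.~(\ref{eq.phys}) is
\begin{equation}
 b(z)=\frac{|\beta|\,q}{24s}.
\end{equation}
Let $e_1=\int_{E_z}\nb$ and $e_2=\nub-e_1$. We split the buoyancy energy of the section as
\begin{equation}
 \frac\beta2\int_{E_z}\nb^2=\frac{\beta q}3e_1+I_z,\qquad
 I_z=\frac\beta2\int_{E_z}\Big(\nb^2-\frac23q\nb\Big).\label{eq.split}
\end{equation}
The first term is an axial potential, which is the gravity considered in Ref.~\cite{GA}. The second is radial.

\medskip
{\bf Lemma 3.} {\em There is $c_0>0$ such that, for every $z$ and every set $E_z$,
\begin{equation}
 sP_z+I_z\ge\gamma\big(b(z)\big)\min(e_1,e_2),\qquad
 \gamma(b)=\begin{cases}c_0s(1-b),&b\le1,\\-8s(b-1),&b\ge1.\end{cases}\label{eq.section}
\end{equation}}

{\em Proof.} Since $\nabla_\perp\cdot(x_\perp\nb^2)=6\nb^2-4q\nb$ and this field vanishes at the rim,
\begin{equation}
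 I_z=\frac\beta{12}\int_{\partial E_z}\nb^2\,x_\perp\cdot\hat e ,\label{eq.flux}
\end{equation}
where $\hat e$ is the outward normal. In particular $I_z=0$ for a section containing one species. As $\rho\sqrt{\nb}=\rho\sqrt{q-\rho^2}\le q/2$, we get
\begin{equation}
 |I_z|\le b\,sP_z .\label{eq.cal}
\end{equation}
Equality holds for the circle $\rho^2=q/2$.

Estimating the integrand in Eq.~(\ref{eq.split}) on $E_z$, or on its complement, also gives $|I_z|\le8sb\min(e_1,e_2)$. For $b\ge1$, average the two bounds with weights $1/b$ and $1-1/b$. This gives Eq.~(\ref{eq.section}).

For $b\le1$ it remains to show that $P_z\ge c_0\min(e_1,e_2)$. A stronger inequality is given in Ref.~\cite{GM}, and we include a short proof of this one. Both sides scale as $q^2$, so take $q=1$. Let $y_\theta=(1-\theta)y+\theta y'$ with $0<\theta\le1/2$. Concavity of $\nb\le1$ gives $\nb(y)\le2\nb(y_\theta)$ and $\nb(y')\le[\nb(y_\theta)/\theta]^{1/2}$. For smooth $\chi$, bound $|\chi(y)-\chi(y')|$ by integrating $|\nabla\chi|$ along the segment. Change variables from $y$ to $y_\theta$, and treat $\theta>1/2$ symmetrically. As $\theta^{-1/2}$ is integrable,
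\[
 \iint\nb(y)\nb(y')|\chi(y)-\chi(y')|\le C\int\nb^{3/2}|\nabla\chi| .
\]
Mollification on smaller discs extends this to $\chi=1_{E_z}$. The left side is then $2e_1e_2\ge\frac\pi2\min(e_1,e_2)$. \hfill$\square$

\medskip
Given a stack $E_0$, we measure the displaced mass by
\begin{equation}
 Y=\|n_1-\nb1_{E_0}\|_{L^1},
\end{equation}
and call a family of states \emph{well prepared} if $Y\to0$ and $G\to0$. Then $H\to F[E_0]$. This property does not involve $\beta$ or $u$, so it survives a sudden quench. The starting point of the scheme in Ref.~\cite{GA} has it.

\medskip
{\bf Proposition.} {\em Let $\beta<0$ and $u=0$, and fix $L$ by $\int_{-L}^L\nub\,dz=N_1$. If $b(L)\le1$, the GP ground states are well prepared for the sandwich $E_0=B\cap\{|z|<L\}$.}

{\em Proof.} Lemmas 1 and 2 give sets $E$ with $F[E]\le F[E_0]+o(1)$ and $\int_E\nb=N_1+o(1)$. Let $S=B\setminus E$ and $q_L=1-L^2$. Up to a constant and $o(1)$, $F[E]$ is the integral over $z$ of
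\[
 \Lambda_z=sP_z+\frac{|\beta|}2\int_{S_z}\Big(\nb^2-\frac23q_L\nb\Big).
\]
For $|z|>L$ we have $b(z)\le1$. By Eq.~(\ref{eq.cal}), $\Lambda_z$ exceeds its value for $E_0$ by at least $|\beta|(q_L-q)e_1/3$.

For $|z|<L$ its value for $E_0$ is zero. Here we use the field
\[
 \Xi=\frac{|\beta|}{12}\,\frac{x_\perp}{\rho^2}\,\nb^2(q_L-\nb)_+ .
\]
Its divergence is $\frac{|\beta|}2(\nb^2-\frac23q_L\nb)$ where $\nb<q_L$. It vanishes where $\nb>q_L$, and there the integrand of $\Lambda_z$ is positive. Since $\rho^2\ge q_L-\nb$, we have $|\Xi|\le s\,b(L)\,\nb^{3/2}$. Thus $\Lambda_z\ge0$.

It follows that $\int_{|z|>L}(q_L-q)e_1\,dz\to0$, so the mass of species 1 in the flanks tends to zero. The atom numbers then give $Y\to0$. Finally, $H\le F[E_0]+o(1)$ gives $G\to0$. \hfill$\square$

\medskip
{\em Evolution after the quench}.---From now on $\beta$ and $u$ have their values after the quench. We measure time in units of the buoyancy time $(\sqrt\eps\,\lambda\omega)^{-1}$. In this time an unopposed buoyant flow would cross the cloud. The GP equations are
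\begin{equation}
 2i\eps^{3/2}\lambda\,\partial_t\psi_j=\Big[-\eps^2\kappa_j\nabla_\lambda^2+|x|^2+\delta_{j1}\eps u+\sum_k\frac{U_{jk}}{U_{22}}n_k\Big]\psi_j .\label{eq.gp}
\end{equation}
They are defocusing and have global finite energy solutions which conserve $H$ and $N_j$ \cite{Cazenave}. The line densities and axial currents
\[
 \nu_j=\int n_j\,dx_\perp,\qquad
 J_j=\sqrt\eps\,\kappa_j\lambda\int{\rm Im}(\psi_j^*\partial_z\psi_j)\,dx_\perp
\]
satisfy
\begin{equation}
 \partial_t\nu_j+\partial_zJ_j=0,\label{eq.cont}
\end{equation}
and by the Cauchy-Schwarz inequality
\begin{equation}
 \sum_j\int\frac{J_j^2}{\kappa_j\nu_j}\,dz\le T .\label{eq.kin}
\end{equation}

We need nothing else from Eq.~(\ref{eq.gp}). Call a family $\psi(t)$, $0\le t\le t_0$, with the given atom numbers \emph{admissible} if two conditions hold uniformly in $t$. First, $H(t)\le H(0)+o(1)$. Second, Eq.~(\ref{eq.cont}) holds after corrections to $\nu_j$ and $J_j$ which are $o(1)$ in $L^1(dz)$. Every family of GP solutions is admissible.

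\medskip
{\bf Theorem.} {\em Let $E_0$ be any stack and $b_*=\max_ib(z_i)$. Consider admissible motions which are well prepared at $t=0$.

(a) If $b_*<1$, then $\sup_{0\le t\le t_0}\,[Y(t)+G(t)]\to0$ for every $t_0$, whatever the order of the domains and the axial potential $u$.

(b) If $b_*\ge1$, then $\limsup Y(t)\le C\big(\sqrt{b_*-1}\;t+t^2\big)$. The constant is uniform for $\beta$ in bounded sets.

(c) If $b_*>1$, there is such a motion, on a short time interval, with $\lim Y(t)=c\sqrt{b_*-1}\;t+O(t^2)$. Here $c>0$ does not depend on $b_*$.}

\medskip
Part (a) is not a consequence of energy minimization. An inverted stack is not even a local minimum of $F$, since exchanging two thin slices across an interface lowers it. The obstruction is that the species can pass each other only through sections which contain both. To express this we define
\begin{equation}
 X=\int\min(\nu_1,\nu_2)\,dz ,
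\end{equation}
and let $\nu_1^0$ be the line density of species 1 in $E_0$. The following lemma separates the exchange of species from sound waves, which also carry current.

\medskip
{\bf Lemma 4.} {\em Along a subsequence there is a nondecreasing Lipschitz function $Q(t)$, with $Q(0)=0$, such that
\begin{align}
 \Big|\int w\,(\nu_1-\nu_1^0)\,dz\Big|&\le C_wQ(t)+o(1),\label{eq.w}\\
 Q(t_2)-Q(t_1)&\le C\limsup\int_{t_1}^{t_2}\sqrt{XT}\,dt .\label{eq.Q}
\end{align}
Equation (\ref{eq.w}) holds uniformly in $t$, for each Lipschitz $w(z)$ whose derivative has compact support in $(-1,1)$.}

{\em Proof.} As $G$ and $T$ are bounded, $\nu=\nu_1+\nu_2\to\nub$ in $L^1$ uniformly in $t$. Let $\tilde\nu_j,\tilde J_j$ equal $\nu_j,J_j$ where $\nu\le2$, and vanish elsewhere. Since $\nub\le\pi/2<2$, the discarded mass is $o(1)$. By Eq.~(\ref{eq.kin}) the discarded current is $o(1)$ in $L^1$, and so is the current in $|z|>1$.

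The $\tilde\nu_j$ are bounded, and the $\tilde J_j$ are bounded in $L^2$. Take weak $L^2$ limits $\nu_j^\infty,J_j^\infty$ on $(0,t_0)\times(-2,2)$. They satisfy Eq.~(\ref{eq.cont}), with $\nu_1^\infty+\nu_2^\infty=\nub$ and $J_j^\infty=0$ for $|z|>1$. Therefore $J_2^\infty=-J_1^\infty$.

We use the div-curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}. Suppose two vector fields converge weakly in $L^2$ on a bounded Lipschitz domain. Suppose the divergence of the first and the curl of the second converge in $W^{-1,1}=(W_0^{1,\infty})^*$, and their scalar product is equi-integrable. Then the product converges weakly in $L^1$ to the product of the limits.

Take the fields $(\tilde\nu_1,\tilde J_1)$ and $(\tilde J_2,-\tilde\nu_2)$ in the $(t,z)$ plane. By Eq.~(\ref{eq.cont}), the divergence and the curl are derivatives of functions which tend to zero in $L^1$. The product is bounded in $L^2$, hence equi-integrable. Thus
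\begin{equation}
 \tilde\nu_2\tilde J_1-\tilde\nu_1\tilde J_2\rightharpoonup\nub\,J_1^\infty .\label{eq.dc}
\end{equation}

Define $Q(t)=\int_0^t\!\int\nub|J_1^\infty|\,dz\,dt'$. The Cauchy-Schwarz inequality gives
\[
 (\tilde\nu_2\tilde J_1-\tilde\nu_1\tilde J_2)^2
 \le\tilde\nu_1\tilde\nu_2(\tilde\nu_1+\tilde\nu_2)\sum_j\frac{J_j^2}{\nu_j}
 \le4\min(\nu_1,\nu_2)\sum_j\frac{J_j^2}{\nu_j}.
\]
Equation (\ref{eq.Q}) follows from Eqs.~(\ref{eq.kin}) and (\ref{eq.dc}) and the weak lower semicontinuity of the $L^1$ norm. It shows that $Q$ is Lipschitz.

Next, $\int w(\nu_1-\nu_1^0)\,dz=\int_0^t\!\int w'J_1+o(1)$. The double integrals are uniformly Lipschitz in $t$, so they converge uniformly to $\int_0^t\!\int w'J_1^\infty$. Since $|w'|\le C_w\nub$, this proves Eq.~(\ref{eq.w}). \hfill$\square$

\medskip
{\em Evolution below and above the threshold}.---We now prove the theorem. It suffices to prove (a) and (b) along the subsequences of Lemma 4, since every sequence contains one.

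Choose $\delta>0$ with $|z_i|<1-2\delta$ for all $i$, and put $d(z)=\min(\delta,\min_i|z-z_i|)$. Let $\varsigma=-1$ in the initial domains of species 1 and $\varsigma=+1$ in those of species 2, continued as a constant beyond each end of the cloud. The function $\varsigma d$ is an allowed weight in Eq.~(\ref{eq.w}).

At each time take the set $E$ of Lemma 1 and write $\Delta=e_1-\nu_1^0$. The initial sections contain one species each, so $\varsigma\Delta=|\Delta|\ge\min(e_1,e_2)$. Hence
\begin{equation}
 D\equiv\int d\,|\Delta|\,dz\le CQ+o(1),\qquad
 X\le Y+o(1),\qquad Y=\int|\Delta|\,dz+o(1).\label{eq.D}
\end{equation}
Since $|\Delta|\le\pi/2$, splitting the last integral at $d=r$ gives $Y\le Cr+D/r+o(1)$ for $0<r\le\delta$. Optimizing in $r$,
\begin{equation}
 Y\le C\sqrt Q+o(1).\label{eq.Y}
\end{equation}

With $\varphi=\beta q/3+u$, Eq.~(\ref{eq.split}) gives
\[
 F[E]-F[E_0]=\int\big(sP_z+I_z+\varphi\Delta\big)\,dz .
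\]
The function $\gamma$ is decreasing and Lipschitz, so $\gamma(b(z))\ge\gamma(b_*)-Cd(z)$. By Lemma 3 the first two terms contribute at least $\gamma(b_*)X-CD-o(1)$.

For the third, let $\tilde\varphi$ equal $\varphi$ on $|z|\le1-\delta$ and be continued by constants. Then $|\varphi-\tilde\varphi|\le Cd$ on $[-1,1]$, and Eq.~(\ref{eq.w}) applies to $\tilde\varphi$. So this term is at least $-CD-CQ-o(1)$.

Admissibility and Eq.~(\ref{eq.lower}) give $F[E]+T\le F[E_0]+o(1)$. Together with Eq.~(\ref{eq.D}) we obtain, uniformly in $t$,
\begin{equation}
 T+\gamma(b_*)X\le CQ+o(1).\label{eq.main}
\end{equation}

When $b_*<1$, we have $\gamma(b_*)>0$, so both $T$ and $X$ are at most $CQ+o(1)$. Equation (\ref{eq.Q}) becomes $Q(t)\le C\int_0^tQ\,dt'$, and Gronwall's inequality gives $Q\equiv0$. By Eq.~(\ref{eq.Y}), $Y\to0$ uniformly. As $n_1\le n\to\nb$ in $L^2$, this implies $H-G\to F[E_0]$. Since $H\le F[E_0]+o(1)$, we get $G\to0$. This proves (a).

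When $b_*\ge1$, Eqs.~(\ref{eq.D})--(\ref{eq.main}) give
\[
 X\le C\sqrt Q+o(1),\qquad T\le CQ+C(b_*-1)\sqrt Q+o(1).
\]
By Eq.~(\ref{eq.Q}), $p=\sqrt Q$ obeys $\dot p\le C(p+b_*-1)^{1/2}$ almost everywhere on the set where $p>0$. Integration gives $p\le C(\sqrt{b_*-1}\,t+t^2)$. With Eq.~(\ref{eq.Y}) this proves (b).

For (c), take an interface with $b(z_i)=b_*>1$, and evaluate $q$ and $\nub$ there. Replace it by a coaxial segment of length $\ell$, with the less repulsive species inside the cylinder $\rho^2=q/2$. The outer species has a quarter of the line density. The atom numbers fix the position of the segment: up to $O(\ell^2)$, it extends $\ell/4$ into the domain of the outer species and $3\ell/4$ into the other.

At $z_i$ we have $P_z=\pi q^2/2=\nub$, and Eq.~(\ref{eq.flux}) gives $I_z=-b_*sP_z$. Because $\int\Delta\,dz=0$, the term $\int\varphi\Delta\,dz$ is $O(\ell^2)$. So this stepped stack $E_\ell$ has
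\begin{equation}
 F[E_\ell]=F[E_0]-s\nub\,(b_*-1)\,\ell+O(\ell^2).\label{eq.gain}
\end{equation}

Let $\ell=v_ft$. Its line densities $e_j$ obey Eq.~(\ref{eq.cont}) with currents $\hat J_1=-\hat J_2$, which vanish outside the segment and have magnitude $\frac3{16}\nub v_f+O(\ell)$ inside it. Multiply the states of Lemma 2 for $E_\ell$ by phases $e^{i\phi_j(z)}$. We choose $\sqrt\eps\,\kappa_j\lambda\phi_j'=\hat J_j/e_j$ in the segment and $\phi_j'=0$ elsewhere. These velocities are bounded, so $\nu_j\to e_j$ and $J_j\to\hat J_j$ in $L^1$. The phases add to $H$ the energy
\begin{equation}
 T=\frac3{64}\Big(\frac3{\kappa_{\rm out}}+\frac1{\kappa_{\rm in}}\Big)\nub\,v_f^2\,\ell+O(\ell^2)+o(1),
\end{equation}
where the subscripts refer to the outer and inner species. By Eq.~(\ref{eq.gain}) the motion is admissible on a short time interval whenever
\begin{equation}
 v_f^2<\frac{64\,s\,(b_*-1)}{3\,(3/\kappa_{\rm out}+1/\kappa_{\rm in})}.
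\end{equation}
It is well prepared at $t=0$ and has $\lim Y=\frac38\nub v_ft+O(t^2)$. Taking $v_f$ to be half of its limiting value proves (c). \hfill$\square$

\medskip
The Proposition and part (a) apply directly to the scheme of Ref.~\cite{GA}. Start from the ground state with $U_{11}<U_{22}$ and quench to $U_{11}>U_{22}$, with $b(L)<1$ both before and after. Then the GP solution remains the inverted sandwich. The second moments converge as well, because $\eps G$ controls the mass and trap energy outside $B$. Hence the axial expansion of species 1, which Ref.~\cite{GA} associates with RTI, is absent at leading order. For wave numbers of order $1/R$, the tension free growth rate of that work is of order $\lambda^{-1/2}$ in our units. So part (a) covers a diverging number of its $e$-folding times.

As an example, take equal masses, $K=3$ and $\mu_{\rm loc}=100\hbar\omega$. The protected range is then $|a_{11}/a_{22}-1|<0.11$. For the $^{85}$Rb-$^{87}$Rb parameters of Ref.~\cite{GA}, $\mu\approx4\hbar\omega$ and $s$ is of order one. The quench to $a_{11}=102a_0$ has $b\approx0.02$, and $b$ reaches one only when $U_{11}/U_{22}-1$ is at least of order one. These parameters are too far from the limit for a quantitative comparison. The estimate is, however, consistent with the report there that $^{85}$Rb only tunnels after a marginal quench and spreads into $^{87}$Rb after a large one.

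\medskip
{\em Summary and outlook}.---We have shown that an inverted density ordering does not suffice to overturn a cigar shaped TBEC. In the elongated TF limit, the full GP evolution leaves any stack of domains at rest as long as the radial Bond number (\ref{eq.phys}) is below one at its interfaces. Among admissible motions this threshold is exact, and so is the square root law for the initial speed above it. The motion which attains them is a coaxial finger whose radius is $1/\sqrt2$ of the local TF radius. Such a finger is a natural feature to look for in experiments.

Two questions remain open. For $b_*>1$ we have proved that the energy barrier disappears and that the conservation laws allow overturn. We have not proved that the GP solution itself follows this route. Also, the theorem concerns macroscopic displacements over a fixed number of buoyancy times and gives no rate of convergence. It does not exclude interface ripples on the scale of the radius, or slow tunneling at finite $\eps$.

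\begin{thebibliography}{99}
\bibitem{GA} S. Gautam and D. Angom, arXiv:0908.4336.
\bibitem{Sasaki} K. Sasaki, N. Suzuki, D. Akamatsu, and H. Saito, Phys. Rev. A {\bf 80}, 063611 (2009).
\bibitem{Kobyakov} D. Kobyakov {\em et al.}, Phys. Rev. A {\bf 83}, 043623 (2011).
\bibitem{Svidzinsky} A. A. Svidzinsky and S. T. Chui, arXiv:cond-mat/0212205.
\bibitem{Kadokura} T. Kadokura, T. Aioi, K. Sasaki, T. Kishimoto, and H. Saito, Phys. Rev. A {\bf 85}, 013602 (2012).
\bibitem{Roy} A. Roy, S. Gautam, and D. Angom, arXiv:1210.0381.
\bibitem{Geng} Y. Geng {\em et al.}, arXiv:2411.19807.
\bibitem{VS} B. Van Schaeybroeck, Phys. Rev. A {\bf 78}, 023624 (2008).
\bibitem{GA2} S. Gautam and D. Angom, arXiv:0911.3561.
\bibitem{GR} M. Goldman and J. Royo-Letelier, arXiv:1401.1727.
\bibitem{GM} M. Goldman and B. Merlet, arXiv:1505.07234.
\bibitem{CF} P. Concus and R. Finn, Acta Math. {\bf 132}, 177 (1974).
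\bibitem{MCF} R. Manning, S. Collicott, and R. Finn, J. Fluid Mech. {\bf 682}, 397 (2011).
\bibitem{KMW} K. Kalinin, G. Menon, and B. Wu, {\em Scale invariant bounds for mixing in the Rayleigh-Taylor instability}, SIAM J. Math. Anal. (2024).
\bibitem{Baldo} L. Modica, Arch. Ration. Mech. Anal. {\bf 98}, 123 (1987); S. Baldo, Ann. Inst. H. Poincar\'e C {\bf 7}, 67 (1990).
\bibitem{Indekeu} J. O. Indekeu {\em et al.}, arXiv:1502.00419.
\bibitem{Cazenave} T. Cazenave, {\em Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{CDM} S. Conti, G. Dolzmann, and S. M\"uller, C. R. Math. {\bf 349}, 175 (2011); arXiv:0907.0397.
\end{thebibliography}

\end{document}
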